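\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\st}{\;:\;}

\title{A short proof of the Steinitz theorem for ball polyhedra in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Almohammad, L\'angi and Nasz\'odi proved that each $3$-connected, simple plane graph can be realized as the edge-graph of a standard ball polyhedron in $\R^3$. We give a short proof of their theorem. By one application of the implicit function theorem, the facets of any convex $3$-polytope can be bent into pieces of congruent spheres without changing the face lattice.
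\end{abstract}

\keywords{Steinitz's theorem, ball polyhedron, edge-graph, implicit function theorem.}
\subjclass[2020]{52B10, 52A30, 52B05}
\maketitle

\section{Introduction}

We work in $\R^3$, with inner product $\ip{\cdot}{\cdot}$ and norm $|\cdot|$. The closed unit ball with center $x$ is written as $\B[x]$, and $\B[X]$ stands for $\bigcap_{x\in X}\B[x]$.

If a finite, nonempty set $X$ fits in a ball of radius smaller than $1$, then $\B[X]$ is a \emph{ball polyhedron}. The balls $\B[x]$, $x\in X$, and their boundaries are its \emph{generating balls} and \emph{generating spheres}. The family of generating balls is required to be \emph{reduced}, meaning that omitting any one of them enlarges the intersection.

The \emph{faces} of $\B[X]$ are its intersections with the generating spheres. Its \emph{vertices} are the points that lie on three or more faces, and its \emph{edges} are those connected components of intersections of two faces which are non-degenerate circular arcs. A ball polyhedron is \emph{standard} if its vertices, edges and faces, together with $\emptyset$ and $\B[X]$, form a lattice under containment. Equivalently, two faces that meet do so in a single vertex or a single edge, and no two edges have two common vertices. For background, see \cite{BLNP07}, \cite{KMP10} and the survey \cite{BLN24}.

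By a classical theorem of Steinitz \cite{St22,SR34}, the edge-graphs of convex $3$-polytopes are exactly the $3$-connected, simple planar graphs. Bezdek, L\'angi, Nasz\'odi and Papez \cite{BLNP07} showed that the edge-graph of a standard ball polyhedron has the same three properties, and asked about the converse. Their question was answered by Almohammad, L\'angi and Nasz\'odi \cite{ALN22}, whose result we reprove here.

\begin{thm}\label{thm:main}
If $G$ is a $3$-connected, simple plane graph, then there is a standard ball polyhedron in $\R^3$ whose edge-graph is $G$.
\end{thm}

The proof in \cite{ALN22} is an induction modeled on a proof of Steinitz's theorem. It quotes the reducibility of $G$ to $K_4$ by $\Delta Y$ operations, and the duality theorem for standard ball polyhedra. It then reverses each type of reduction by removing and inserting balls, keeping track of the edge-graph and of standardness at every step. Dam\'asdi \cite{Da26} recently solved the related realization problem for Reuleaux polyhedra by another induction, in which vertex splittings are realized by perturbing stress-free frameworks.

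We use no induction, no graph operations and no theory of ball polyhedra. Instead, we take a convex polytope from Steinitz's theorem, and replace its facet planes by spheres of a common large radius. The obstacle, on which Steinitz's theorem says nothing, is that four or more spheres replacing the planes through a vertex will in general have no common point, so the vertex splits. We overcome it by moving all vertices and all spheres simultaneously. This is possible because the equations describing the vertex-facet incidences of a $3$-polytope have linearly independent gradients.

That independence is not new. It underlies the Legendre--Steinitz theorem on the dimension of the realization space of a $3$-polytope \cite[\S 69]{SR34}, and the short argument for it that we include follows Borisov, Dickinson and Hastings \cite[Lemma~2.8]{BDH10} and Rastanawi, Sinn and Ziegler \cite[Section~3]{RSZ21}. What we add is a deformation of half-spaces into congruent balls to which it applies, and a direct check that the face lattice survives.

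Section~\ref{sec:prelim} contains the facts on convex polytopes that we need. In Section~\ref{sec:main}, we formulate the passage from polytopes to ball polyhedra as Theorem~\ref{thm:bend}, and derive Theorem~\ref{thm:main}. Theorem~\ref{thm:bend} is proved in Section~\ref{sec:bend}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Steinitz's theorem}
Apart from textbook facts on polytopes, plane graphs and calculus, we quote only the following result; see \cite[Theorem~4.1]{Zi95}.

\begin{prop}[Steinitz]\label{prop:steinitz}
Every $3$-connected, simple planar graph is isomorphic to the edge-graph of a $3$-dimensional convex polytope.
\end{prop}

\subsection{Vertex-facet incidences}\label{sec:incidences}
Let $P$ be a $3$-dimensional convex polytope with the origin in its interior. Let $\V$ be its set of vertices, $\F$ its set of facets, and put $\I=\{(v,f)\in\V\times\F\st v\in f\}$. For $f\in\F$, let $a_f\neq0$ be the vector for which the plane of $f$ has equation $\ip{a_f}{x}=1$. Thus,
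\[
P=\{x\in\R^3\st \ip{a_f}{x}\leq 1\text{ for all }f\in\F\}.
\]

\begin{lem}\label{lem:independent}
Let $\lambda_{vf}$, $(v,f)\in\I$, be real numbers such that
\begin{equation}\label{eq:dependence}
\sum_{f\ni v}\lambda_{vf}\,a_f=0\ \text{ for each }v\in\V,
\qquad\text{and}\qquad
\sum_{v\in f}\lambda_{vf}\,v=0\ \text{ for each }f\in\F.
\end{equation}
Then all the $\lambda_{vf}$ are zero.
\end{lem}

\begin{proof}
Any three vertices of a facet are linearly independent, as they are non-collinear points of a plane that misses the origin. The same holds for any three of the vectors $a_f$ with $f\ni v$. Indeed, they lie in the plane $\ip{x}{v}=1$, and if they were collinear, then one of the three facet inequalities would be a convex combination of the other two.

Suppose that some $\lambda_{vf}$ is nonzero. Let $H$ be the bipartite graph whose edges are the pairs $(v,f)$ with $\lambda_{vf}\neq0$, and whose nodes are the vertices and facets occurring in these pairs. It is planar: on the boundary of $P$, join a relative interior point of each facet to the vertices of that facet by segments. By Euler's formula, a simple bipartite planar graph on $n$ nodes has fewer than $2n$ edges, so $H$ has a node of degree one, two or three. The equation \eqref{eq:dependence} at this node is a nontrivial linear relation among at most three vectors, which we have just seen to be independent. This is a contradiction.
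\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The geometric content of the paper is the next statement.

\begin{thm}\label{thm:bend}
For every $3$-dimensional convex polytope $P$, there is a ball polyhedron in $\R^3$ whose vertex-edge-face structure is isomorphic to that of $P$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:steinitz}, $G$ is the edge-graph of a convex polytope $P$. The ball polyhedron given by Theorem~\ref{thm:bend} has the same edge-graph, and it is standard because the faces of $P$ form a lattice. Its faces also correspond to those of the given drawing of $G$, since a $3$-connected planar graph has a combinatorially unique drawing \cite[Section~4.1]{Zi95}.
\end{proof}

\section{Proof of Theorem~\ref{thm:bend}}\label{sec:bend}

We keep the notation of Section~\ref{sec:incidences}. For $t\in\R$ and $x,a\in\R^3$ with $a\neq0$, set
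\begin{equation}\label{eq:phi}
\varphi_t(x,a)=\ip{a}{x}-1+t\,|a|\,\left|x-\frac{a}{|a|^2}\right|^2 .
\end{equation}
This is a smooth function of $(t,x,a)$. For $t>0$, completing the square gives
\[
\varphi_t(x,a)=t\,|a|\left(\left|x-\frac{a}{|a|^2}+\frac{a}{2t|a|}\right|^2-\frac{1}{4t^2}\right).
\]
So the inequality $\varphi_t(x,a)\leq0$, which for $t=0$ describes the half-space $\ip{a}{x}\leq1$, describes for $t>0$ a ball of radius $1/(2t)$, \emph{whatever $a$ is}.

The first of our two lemmas says that the incidences of $P$ can be maintained as $t$ increases from $0$.

\begin{lem}\label{lem:move}
There are continuous curves $v(t)\in\R^3$ for $v\in\V$, and $a_f(t)\in\R^3\setminus\{0\}$ for $f\in\F$, defined for $t$ near $0$, such that $v(0)=v$, $a_f(0)=a_f$, and
\[
\varphi_t\bigl(v(t),a_f(t)\bigr)=0\quad\text{for all }(v,f)\in\I.
\]
\end{lem}

Fix such curves. For small $t>0$, put $\psi_{f,t}(x)=\varphi_t(x,a_f(t))$, and
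\[
\B_f=\{x\st\psi_{f,t}(x)\leq0\},\qquad
\Sph_f=\{x\st\psi_{f,t}(x)=0\},\qquad
Q_t=\bigcap_{f\in\F}\B_f .
\]
The balls $\B_f$ and the spheres $\Sph_f$ depend on $t$, and all have radius $1/(2t)$. The second lemma describes the boundary of $Q_t$.

\begin{lem}\label{lem:faces}
The following hold for all sufficiently small $t>0$.
\begin{enumerate}
\item[\emph{I.}] The origin is an interior point of $Q_t$. The points $v(t)$, $v\in\V$, are distinct and belong to $Q_t$, and $v(t)\in\Sph_f$ if and only if $v\in f$.
\item[\emph{II.}] Any other point of $Q_t$ lies on at most two of the spheres. If it lies on $\Sph_f$ and $\Sph_g$ with $f\neq g$, then $f\cap g$ is an edge of $P$.
\item[\emph{III.}] If $f\cap g$ is an edge of $P$ with endpoints $v$ and $w$, then $Q_t\cap\Sph_f\cap\Sph_g$ is a circular arc with endpoints $v(t)$ and $w(t)$.
\end{enumerate}
\end{lem}

Before proving the lemmas, we deduce Theorem~\ref{thm:bend} from them. Fix a small $t>0$, and take $1/(2t)$ as the unit of length. By (I), the centers of the balls are at distance less than one from the origin. To see that no ball $\B_f$ can be omitted, take an edge $f\cap g$ of $P$, and a relative interior point $x$ of the arc in (III). By (I) and (II), $x$ is interior to all balls other than $\B_f$ and $\B_g$. Since $\Sph_g\setminus\B_f$ is an open cap with $x$ on its boundary, its points near $x$ lie in every ball except $\B_f$. Hence $Q_t$ is a ball polyhedron with reduced family of generating balls $\B_f$, and its faces are the sets $Q_t\cap\Sph_f$, $f\in\F$.

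By (I) and (II), the vertices of $Q_t$ are exactly the points $v(t)$. If $f\neq g$ and $f\cap g$ is not an edge, then by (I) and (II), $Q_t\cap\Sph_f\cap\Sph_g=\{v(t)\st v\in\V\cap f\cap g\}$, which is empty or a single vertex. Thus, the edges of $Q_t$ are exactly the arcs in (III), one for each edge of $P$. By (I), the arc belonging to $f\cap g$ contains no vertex other than its endpoints, and lies on no sphere other than $\Sph_f$ and $\Sph_g$. So the vertices, edges and faces of $Q_t$ correspond bijectively to those of $P$, with the same containments, as Theorem~\ref{thm:bend} asserts.

\subsection{Proof of Lemma~\ref{lem:move}}
Consider the $|\I|$ equations
\[
\varphi_t(x_v,y_f)=0,\qquad (v,f)\in\I,
\]
in the unknowns $x_v,y_f\in\R^3$. For $t=0$, they read $\ip{y_f}{x_v}-1=0$, and have the solution $x_v=v$, $y_f=a_f$. At this solution, the row of the Jacobian matrix indexed by $(v,f)$ has $a_f$ in the columns of $x_v$, has $v$ in the columns of $y_f$, and is zero elsewhere. A linear relation among the rows is therefore a solution of \eqref{eq:dependence}, and by Lemma~\ref{lem:independent}, the rows are independent.

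Choose $|\I|$ of the scalar unknowns whose columns form an invertible matrix, and keep the others at their initial values. The implicit function theorem yields the chosen unknowns as continuous functions of $t$ near $0$. The resulting solution $x_v=v(t)$, $y_f=a_f(t)$ is as required.
\qed

\subsection{Proof of Lemma~\ref{lem:faces}}
It is immediate from \eqref{eq:phi} that
\begin{equation}\label{eq:limit}
\psi_{f,t}(x)\to\ip{a_f}{z}-1\quad\text{and}\quad\nabla\psi_{f,t}(x)\to a_f,
\qquad\text{as } t\to0 \text{ and } x\to z.
\end{equation}

\begin{claim}\label{claim:compact}
If $0<t_n\to0$ and $x_n\in Q_{t_n}$, then a subsequence of $(x_n)$ converges to a point of $P$.
\end{claim}

\begin{proof}
The last term of \eqref{eq:phi} is nonnegative, so $\ip{a_f(t_n)}{x_n}\leq1$ for all $f\in\F$. If $(x_n)$ were unbounded, then some limit point $u$ of $x_n/|x_n|$ would satisfy $\ip{a_f}{u}\leq0$ for all $f$, which is impossible as $P$ is bounded. Thus $(x_n)$ has a limit point, and by the same inequalities, this point is in $P$.
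\end{proof}

(I) If $v\in f$, then $\psi_{f,t}(v(t))=0$ by Lemma~\ref{lem:move}. If $v\notin f$, then $\psi_{f,t}(v(t))\to\ip{a_f}{v}-1<0$. Finally, $\psi_{f,t}(0)\to-1$, and the points $v(t)$ have distinct limits.

\medskip
(II) Suppose that the statement fails along a sequence $0<t_n\to0$. Passing to a subsequence, we find a fixed set $\J\subseteq\F$ of facets having at most one common point, and points $x_n\in Q_{t_n}\setminus\{v(t_n)\st v\in\V\}$ such that $\psi_{f,t_n}(x_n)=0$ for all $f\in\J$. By Claim~\ref{claim:compact}, we may assume that $x_n$ converges to a point of $P$, and by \eqref{eq:limit}, this point lies on every facet in $\J$. Being the only common point of these facets, it is a vertex $v$ of $P$. We may also assume that the unit vectors
\[
u_n=\frac{x_n-v(t_n)}{|x_n-v(t_n)|}
\]
converge to a unit vector $u$.

Let $f\ni v$. The function $\psi_{f,t_n}$ is a quadratic polynomial vanishing at $v(t_n)$, and hence
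\[
\left\langle\nabla\psi_{f,t_n}\!\left(\frac{x_n+v(t_n)}{2}\right),\,u_n\right\rangle
=\frac{\psi_{f,t_n}(x_n)}{|x_n-v(t_n)|}\leq0,
\]
with equality if $f\in\J$. In the limit, $\ip{a_f}{u}\leq0$ for every $f\ni v$, with equality if $f\in\J$. It follows that for small $\varepsilon>0$, the point $v+\varepsilon u$ lies in $P$ and on every facet in $\J$. This contradicts the choice of $\J$.

\medskip
(III) By (I), the spheres $\Sph_f$ and $\Sph_g$ are different and both contain $v(t)$ and $w(t)$. So they meet in a circle $K$, which these two points divide into two open arcs. By (I) and (II), no point of $Q_t$ on these arcs lies on a third sphere. The intersection of $Q_t$ with either arc is therefore both open and closed in that arc, that is, each arc is contained in $Q_t$ or disjoint from it. It remains to show that exactly one of them is contained in $Q_t$, and this can be decided near $v(t)$.

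The vector $\tau(t)=\nabla\psi_{f,t}(v(t))\times\nabla\psi_{g,t}(v(t))$ is tangent to $K$ at $v(t)$, and tends to $a_f\times a_g$ as $t\to0$. Interchanging $f$ and $g$ if necessary, we may assume that $a_f\times a_g$ is a positive multiple of $w-v$. Let $h$ be any facet through $v$ other than $f$ and $g$; there is at least one. Since $w\notin h$, we have $\ip{a_h}{w-v}<0$, and so by \eqref{eq:limit},
\[
\ip{\nabla\psi_{h,t}(v(t))}{\tau(t)}<0
\]
for small $t$. Thus, near $v(t)$, the arc that starts in the direction $\tau(t)$ runs inside $\B_h$, and the other arc runs outside $\B_h$. The balls of the facets not containing $v$ have $v(t)$ in their interior. Hence the first arc is contained in $Q_t$, and the second is not.
\qed

\begin{rem}
The proof gives more than Theorem~\ref{thm:bend}. The set $Q_t$ contains the convex hull of the points $v(t)$, so by Claim~\ref{claim:compact}, $Q_t\to P$ in the Hausdorff metric as $t\to0$. Thus, every convex $3$-polytope is a limit of intersections of congruent balls which have the same face lattice as the polytope.
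\end{rem}

\end{document}
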